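\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Multi-scaling Limits for Nonlinear Relativistic Diffusion Equations with Random Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Shieh found Gaussian and non-Gaussian limits, at large and at small scales, for the linear relativistic diffusion equation started from a function $h(\zeta)$ of a Gaussian field on $\R^n$. We determine the range in which their four theorems hold for the nonlinear equation
$\partial_tu=(\mm-(\mm^{2/\alpha}-\Delta)^{\alpha/2})\varphi(u)$, with $\varphi$ uniformly increasing and with no smallness assumption. Let $h$ have Hermite rank $m$, let the spectral density of $\zeta$ behave like $|\lambda|^{\kappa-n}$ at the origin, and put $\gamma=\min(m\kappa,n)$. Put $\beta=2$ at large scales and $\beta=\alpha$ at small scales. The limits persist for every square-integrable $h$ if $\gamma\le2\beta$; at large scales this covers all cases with $n\le4$. For differentiable $h$ they persist, in every dimension, if $\gamma<\kappa+2\beta$. This threshold is sharp. Beyond it an arbitrarily weak nonlinearity can slow the decay and produce a different Gaussian limit, which we identify.
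\end{abstract}

{\it Short title:} Nonlinear Relativistic Diffusion with Random Data

{\it AMS classification numbers:} 60G60; 60F05; 35R60; 35K55; 35R11.

{\it Key words:} Large-scale limits; Small-scale limits; Nonlocal filtration equations; Random initial data; Long-range dependence; Hermite ranks.

\section{Introduction}

The subject of this paper is the random initial value problem
\begin{equation}\label{eq}
\frac{\partial}{\partial t}u(t,x)=\big(\mm-(\mm^{\frac2\alpha}-\Delta)^{\frac\alpha2}\big)\varphi(u(t,x)),\qquad u(0,x)=u_0(x),\quad x\in\R^n,
\end{equation}
where $\alpha\in(0,2)$, $\mm>0$, the function $\varphi$ is increasing, and $u_0$ is a stationary random field. For $\varphi(r)=r$ this is the relativistic diffusion equation (RDE). A general $\varphi$ lets the diffusivity depend on the concentration, as in the porous medium equation.

Liu and Shieh \cite{LS} studied the linear equation with $u_0=h(\zeta)$ and $\zeta$ Gaussian. They obtained large-scale and small-scale limits, which are Gaussian under weak dependence and are multiple Wiener integrals under strong dependence. Their work continues that of Anh and Leonenko \cite{AL}. The linear solution is a weighted integral of $h(\zeta)$, so it falls within the theory of Breuer and Major \cite{BM}, Dobrushin and Major \cite{DM} and Taqqu \cite{T}. See Maini and Nourdin \cite{MN} and Gass \cite{G} for recent spectral forms of that theory.

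For nonlinear equations this reduction is usually lost. Burgers' equation is the classical exception, thanks to the Hopf--Cole transform \cite{W}. Krupski \cite{K} constructs solutions of more general convection-diffusion equations with stationary data. The Allen--Cahn equation with short-range Gaussian data is studied in \cite{HLR,GRZ,CD}, and Piernot and Ying \cite{PY} prove a central limit theorem for it when $n\ge3$. Equations of the type \eqref{eq} are treated in \cite{PQR,DEJ} for deterministic integrable data. We know of no earlier scaling limit for them with stationary random data.

Theorem \ref{main} below extends the four theorems of \cite{LS} to \eqref{eq}, and contains them as the case $\varphi(r)=r$. Theorem \ref{new} shows that its range of exponents is exact, and gives the limit outside that range. The reason for the threshold is the following. Write the equation as $\partial_tu=-A\varphi(u)$. The nonlinearity acts mainly during an initial time layer, and its lasting effect is to replace $u_0$ by $u_0-bA\zeta$ for a constant $b$. The added term has Hermite rank one, whatever the rank of $h$. At a length scale $L$ its size is $L^{-\beta-\kappa/2}$, against $L^{-\gamma/2}$ for the centered data. Theorem \ref{main} also covers the exponent $\kappa=n/m$ and a scaling in which the mass survives. These two cases are absent from \cite{LS}, but for the linear equation they need only known methods.

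Several tools are borrowed. The space-time $L^2$ estimates are forms of the duality lemma of Pierre and Schmitt \cite{PS}. The perturbation around a constant diffusivity is as in \cite{CDF}, and the power weights in time are as in \cite{PrS}. Otto and Weber \cite{OW} combined a contraction estimate of this kind with Gaussian concentration, for a one-dimensional equation driven by noise. We add a decay argument in the manner of Nash, and a freezing of the low frequencies of $\zeta$ which identifies $b$.

Section 2 fixes the setting, Section 3 states the results, and Section 4 proves them. The three preliminary lemmas are proved in the Appendix.

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|\cdot\|=\|\cdot\|_2$. The letter $K$ and the symbol $\lesssim$ refer to constants that do not depend on the scaling parameter $L$.

\subsection{Green function and the two scalings}

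For $\mu\ge0$ let $A=A_\mu$ be the operator with symbol
\[
\psi_\mu(\lambda)=(\mu^{2/\alpha}+|\lambda|^2)^{\alpha/2}-\mu,
\]
and let $G_t$ be the kernel of $P_t=e^{-tA}$. We keep $u_0$ fixed, solve $\partial_tu=-A_\mu\varphi(u)$, and study $u(Tt,Lx)$ with $T=L^\beta$ and $L\to\infty$. There are two scalings.
\begin{itemize}
\item[(L)] Here $\beta=2$ and $\mu=\mm>0$. Put $\mu_*=\mm$ and $\psi_*(\lambda)=\frac\alpha2\mm^{1-2/\alpha}|\lambda|^2$.
\item[(S)] Here $\beta=\alpha$ and $\mu=\mu_L$, with $\mu L^\alpha\to\nu\in[0,\infty)$. Put $\mu_*=0$ and $\psi_*=\psi_\nu$.
\end{itemize}
In both, $\mu\to\mu_*$ and $T\psi_\mu(\lambda/L)\to\psi_*(\lambda)$. Scaling (L) is the large scale of \cite{LS}. Since $\ell^\alpha\psi_\mu(\cdot/\ell)=\psi_{\mu\ell^\alpha}$, the small-scale field
$u(\varepsilon t,\varepsilon^{1/\alpha}x;u_0(\varepsilon^{-1/\alpha-\chi}\cdot))$ of \cite{LS} is the case $L=\varepsilon^{-\chi}$, $\mu=\mm\varepsilon^{1+\alpha\chi}$, $\nu=0$ of (S).

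Put $\omega(x)=(1+|x|^2)^{-(n+\alpha)/2}$ and $\omega_\ell=\ell^{-n}\omega(\cdot/\ell)$. We consider symbols $\psi(\lambda)=\int(1-\cos\langle\lambda,z\rangle)j(z)\,dz$, with $j\ge0$ even, such that
\begin{equation}\label{class}
\int(1\wedge|z|^2)j(z)\,dz\le\Lambda,\qquad j\le\Lambda\omega\ \text{ on }\{|z|\ge1\},\qquad \psi(\lambda)\ge\Lambda^{-1}|\lambda|^\alpha-\Lambda .
\end{equation}

\begin{Lemma}\label{kernel}
{\rm(a)} Fix $t_0\ge1$. In either scaling, the symbols $\ell^\beta\psi_\mu(\cdot/\ell)$ with $1\le\ell^\beta\le t_0T$ satisfy \eqref{class} with a common $\Lambda$. For these $\ell$, and for $s/\ell^\beta$ in a compact subset of $(0,\infty)$, we have $|AG_s|\lesssim\ell^{-\beta}\omega_\ell$.

{\rm(b)} For all $\mu\ge0$ and $s>0$ we have $\int|AG_s|\,dx\le K(n,\alpha)/s$ and $\int AG_s\,dx=0$.
\end{Lemma}

\subsection{Stationary solutions}

The following is assumed throughout.

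\medskip\noindent{\bf Condition N.} $\varphi\in C^2(\R)$, $0<c_-\le\varphi'\le c_+<\infty$, and $\varphi''$ is bounded.
\medskip

Translations act on $\Omega$ by measure-preserving maps, and the action on $\HH=L^2(\Omega)$ is strongly continuous. The canonical space of any strictly stationary, mean-square continuous field has this property. We identify a stationary field with its value at the origin, and write $u_t=u(t,0)$. Then $A$ is a nonnegative self-adjoint operator on $\HH$.

Let $F(v)$ stand either for $\varphi(v)$ or for $av$, where $a$ is a measurable function on $(0,\infty)\times\Omega$ with values in $[c_-,c_+]$. A \emph{solution} of $\partial_tv=-AF(v)$ is a $v\in L^2_{\rm loc}([0,\infty);\HH)$ such that
\[
v_t+A\int_0^tF(v)_s\,ds=v_0\quad\text{for a.e. }t,
\]
the integral being in the domain of $A$.

\begin{Lemma}\label{sol}
Let $A$ have any even L\'evy density $j$, and put $\bar c=(c_-+c_+)/2$. The constants below depend only on $c_\pm$.

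{\rm(a)} Each $v_0\in\HH$ gives a unique solution. There is $\epsilon_0>0$ such that
\begin{equation}\label{dual}
\int_0^St^\epsilon\|v_t\|^2dt\le K\int_0^St^\epsilon\|P_{\bar ct}v_0\|^2dt,\qquad 0\le\epsilon\le\epsilon_0,\ S>0 .
\end{equation}

{\rm(b)} The solution depends continuously, in $L^2((0,S);\HH)$, on the triple $(v_0,\psi,a)$. Here $v_0$ converges in $\HH$, $\psi$ pointwise, and $a$ in measure.

{\rm(c)} For $F=\varphi$ the solution $u$ is continuous in $t>0$, it stays in any closed interval containing the values of $u_0$, and $\|u_t\|$ is nonincreasing. For $0<s<t$ and $\eta>0$,
\begin{align}
\|u_t-u_s\|&\le K\sqrt{(t-s)/s}\,\|u_{s/2}\|,\label{holder}\\
\|u_t\|&\le\|P_{\eta t}u_t\|+K\sqrt\eta\,\|u_{t/2}\|.\label{nash}
\end{align}
\end{Lemma}

By (c), Condition N is needed only on an interval containing the values of $u_0$. Thus all positive powers $\varphi(r)=r^q$ are allowed when $u_0$ lies between two positive constants.

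The \emph{truncated equation} is obtained by replacing $j$ with $j\one_{\{|z|>\delta\}}$. It is an ordinary differential equation in $\HH$. By (b) and \eqref{holder}, its solution tends to $u$ as $\delta\to0$, in $L^2((0,S);\HH)$ and at each $t>0$.

\subsection{Subordinated Gaussian fields as initial data}

\noindent{\bf Condition A.} $u_0=h(\zeta)$, where $\zeta$ is a centered stationary Gaussian field with variance one and spectral density $f$, and $\E h(\zeta(0))^2<\infty$.
\medskip

Write $\zeta(x)=\int e^{i\langle\lambda,x\rangle}\sqrt{f(\lambda)}\,W(d\lambda)$, with $W$ a Hermitian complex white noise. Expand $h=\sum_{k\ge0}C_kH_k/\sqrt{k!}$ in Hermite polynomials. The Hermite rank $m$ is the least $k\ge1$ with $C_k\ne0$.

\medskip\noindent{\bf Condition B$'$.} $f(\lambda)=B(\lambda)|\lambda|^{\kappa-n}$, where $\kappa>0$, $B$ is bounded and continuous, and $f$ is bounded on $\{|\lambda|\ge1\}$.
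\medskip

This unites Conditions B ($m\kappa>n$) and C ($m\kappa<n$) of \cite{LS} with the case $m\kappa=n$. The two boundedness requirements make precise the decay of $B$ assumed there. Some of our results use one more condition.

\medskip\noindent{\bf Condition D.} $h\in C^1(\R)$ and $|h'(r)|\le Ke^{K|r|}$.
\medskip

Except for the limit in (b), the next lemma is essentially \cite[Lemma 1]{LS}.

\begin{Lemma}\label{conv}
Assume Condition B$'$.

{\rm(a)} If $k\kappa<n$, then $f^{*k}(\lambda)\lesssim|\lambda|^{k\kappa-n}$.

{\rm(b)} If $k\kappa=n$ and $k\ge2$, then $f^{*k}(\lambda)\lesssim\log(2+1/|\lambda|)$. The ratio $f^{*k}(\lambda)/\log(1/|\lambda|)$ has a limit as $\lambda\to0$, which is positive if $B(0)>0$.

{\rm(c)} In all other cases $f^{*k}$ is bounded and continuous.
\end{Lemma}

\section{Main results}

Put $c=\varphi'(C_0)$ and $\gamma=\min(m\kappa,n)$. We call the case $m\kappa=n$, $m\ge2$ \emph{critical}, and set
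\[
a_L=L^{n/2}(\log L)^{-1/2}\ \text{ in the critical case},\qquad a_L=L^{\gamma/2}\ \text{ otherwise}.
\]
The arrow $\Rightarrow$ means convergence of the finite-dimensional distributions in $t>0$, $x\in\R^n$, as $L\to\infty$. Every statement applies to both scalings (L) and (S).

\subsection{Limits shared with the linear equation}

If $m\kappa\ge n$, let
\[
U(t,x)=\sigma\int_{\R^n}e^{i\langle\lambda,x\rangle-t\psi_*(\lambda)}W(d\lambda).
\]
Here $\sigma^2=C_m^2\lim_{\lambda\to0}f^{*m}(\lambda)/\log(1/|\lambda|)$ in the critical case, and $\sigma^2=\sum_{k\ge m}C_k^2f^{*k}(0)$ otherwise. If $m\kappa<n$, let $U$ be the multiple Wiener integral
\[
U(t,x)=\frac{C_mB(0)^{m/2}}{\sqrt{m!}}\int'_{\R^{nm}}e^{i\langle\lambda_1+\dots+\lambda_m,x\rangle-t\psi_*(\lambda_1+\dots+\lambda_m)}\prod_{l=1}^m\frac{W(d\lambda_l)}{|\lambda_l|^{(n-\kappa)/2}} .
\]

\begin{Theorem}\label{main}
Assume Conditions A and B$'$, and one of the following:
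\begin{itemize}
\item[\rm(i)] $\varphi$ is affine;
\item[\rm(ii)] $\gamma\le2\beta$;
\item[\rm(iii)] Condition D holds and $a_L=o(L^{\beta+\kappa/2})$.
\end{itemize}
Then
\[
a_L\{u(Tt,Lx)-C_0\}\Rightarrow U(ct,x).
\]
\end{Theorem}

{\bf Remark.} Case (i) contains Theorems 1--4 of \cite{LS}. By (ii), the two large-scale theorems of \cite{LS} hold for \eqref{eq} when $n\le4$, with no further assumption on the data. The growth condition in (iii) says that $\gamma<\kappa+2\beta$, with equality allowed in the critical case. It holds in every dimension if $m=1$ or $\kappa\ge n$.

\subsection{Limits created by the nonlinearity}

Assume Condition D and $\gamma>2\beta$. Let $u^*$ be the solution with mass $\mu_*$ and data $h(\zeta)$. Let $w$ solve $\partial_tw=-A_{\mu_*}(\varphi'(u^*)w)$ with $w_0=h'(\zeta)$. Define
\begin{equation}\label{b}
b=\int_0^\infty b(s)\,ds,\qquad b(s)=\E\big[(\varphi'(u^*_s)-c)\,w_s\big].
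\end{equation}
We shall see that the integral converges absolutely. For $\kappa<n$ put
\[
V(t,x)=\sqrt{B(0)}\int_{\R^n}e^{i\langle\lambda,x\rangle-t\psi_*(\lambda)}\,\psi_*(\lambda)\,|\lambda|^{(\kappa-n)/2}\,W'(d\lambda),
\]
where $W'=W$ if $m\kappa<n$, and $W'$ is an independent copy of $W$ otherwise.

\begin{Theorem}\label{new}
Assume Conditions A, B$'$ and D, and suppose that $a_L$ is not $o(L^{\beta+\kappa/2})$. Then
\[
L^{\beta+\kappa/2}\{u(Tt,Lx)-C_0\}\Rightarrow
\begin{cases}
U(ct,x)-bV(ct,x),&\gamma=\kappa+2\beta,\\
-bV(ct,x),&\gamma>\kappa+2\beta .
\end{cases}
\]
If $h$ is bounded, $C_0=0$, and $\varphi(r)=r/(1-\tau r)$ on the range of $h$, with $|\tau|\sup|h|<1$, then
\begin{equation}\label{explicit}
b=\tau\sum_{k\ge m}\sqrt{k+1}\,C_kC_{k+1}\int_{\R^n}\frac{f^{*k}(\lambda)}{\psi_{\mu_*}(\lambda)}\,d\lambda .
\end{equation}
For each $f$ and $m$ in this range, the sum is nonzero for some $h\in C_c^\infty(\R)$ of rank $m$ with $C_0=0$.
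\end{Theorem}

{\bf Remark.} When $bB(0)\ne0$, the conclusion of Theorem \ref{main} is false. At the threshold the limit has a larger variance, and above it $a_L(u-C_0)$ is not tight. Since $\tau$ may be arbitrarily small, the range in (iii) is exact even for weak nonlinearities. The bound in (ii) is also the best possible in terms of $\gamma$ alone: given $\gamma\in(2\beta,n]$, take $m$ large and $\kappa=\gamma/m$. In particular the large-scale theorems have counterexamples in every dimension $n\ge5$.

For a small-scale example take $n=3$, $\alpha=1$, $\kappa=2/5$ and $m=7$. The linear limit lies in the seventh chaos, while the nonlinear limit is Gaussian. The function $r/(1-\tau r)$ is familiar from the linearizable one-dimensional equation of \cite{BK}; we use only an algebraic identity that it satisfies.

\subsection{Linearization estimates}

Both limit theorems come from comparing $u$ with the linear solution. The first comparison needs no Gaussian structure.

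\begin{Theorem}\label{first}
Let $u_0\in\HH$ be arbitrary, with mean $C_0$, and put $c=\varphi'(C_0)$.

{\rm(a)} For all $\mu\ge0$ and $t>0$,
\[
\|u_t-P_{ct}u_0\|_1\le\frac{K(n,\alpha,\varphi)}{t}\int_0^t\Var(P_su_0)\,ds .
\]

{\rm(b)} Suppose that the spectral measure of $u_0-C_0$ gives mass $O(r^{\gamma_0})$ to $\{|\lambda|\le r\}$, where $\gamma_0>0$. Fix $t>0$. Then $\|u_{Tt}-P_{cTt}u_0\|_1$ is $O(L^{-\gamma_0})$ if $\gamma_0<\beta$, and is $o(L^{-\beta})$ if $\gamma_0>\beta$.
\end{Theorem}

\begin{Theorem}\label{second}
Assume Conditions A, B$'$ and D, let $\gamma>2\beta$, and fix $t>0$. For every $\kappa_0\in(0,n)$ with $\kappa_0\le\kappa$,
\begin{equation}\label{bigO}
\|u_{Tt}-P_{cTt}u_0\|_1=O(L^{-\beta-\kappa_0/2}).
\end{equation}
If $\kappa<n$, then
\begin{equation}\label{expansion}
\|u_{Tt}-P_{cTt}u_0+bAP_{cTt}\zeta\|_1=o(L^{-\beta-\kappa/2}).
\end{equation}
\end{Theorem}

{\bf Remark.} Two questions are left open. We do not know whether Condition D can be dropped when $\gamma>2\beta$. And when $\gamma>\kappa+2\beta$ and $bB(0)=0$, we do not identify the leading term for nonlinear $\varphi$.

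\section{Proofs of Theorems}

Replace $u_t$ by $u_{t/c}-C_0$, and $\varphi(r)$ by $(\varphi(C_0+r)-\varphi(C_0))/c$. This does not change $b$. So we may assume $C_0=0$, $\varphi(0)=0$ and $c=1$. The function $N(r)=\varphi(r)-r$ is then Lipschitz, has a Lipschitz derivative, and satisfies
\[
|N(r)|\lesssim r^2,\qquad|N'(r)|\lesssim1\wedge|r| .
\]
Let $\Pi$ denote the spectral projection of $A$ on a bounded interval. The equation gives
\begin{equation}\label{duhamel}
\Pi u_t=\Pi P_tu_0-\int_0^t\Pi AP_{t-s}N(u_s)\,ds .
\end{equation}
We can let $\Pi$ increase to the identity whenever the resulting integrals converge absolutely in $\HH$.

\bigskip\noindent{\bf Proof of Theorem \ref{first}.}
Since $\int_{t/2}^t\Pi AP_{t-s}\,ds=\Pi(I-P_{t/2})$, we obtain from \eqref{duhamel} and \eqref{holder}
\begin{gather}
u_t-P_tu_0=-\int_0^{t/2}AP_{t-s}N(u_s)\,ds-\mathcal R_t,\label{split}\\
\mathcal R_t=(I-P_{t/2})N(u_t)+\int_{t/2}^tAP_{t-s}\big(N(u_s)-N(u_t)\big)ds .\notag
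\end{gather}
For $t/2\le s\le t$, the Cauchy--Schwarz inequality and \eqref{holder} give
\[
\|N(u_s)-N(u_t)\|_1\lesssim\|u_{t/2}\|\,\|u_s-u_t\|\lesssim\|u_{t/4}\|^2\sqrt{(t-s)/t}.
\]
By Lemma \ref{kernel}(b), the norm of $AP_s$ on $L^1(\Omega)$ is at most $K/s$. Hence
\begin{equation}\label{late}
\|\mathcal R_t\|_1\lesssim\|u_{t/4}\|^2,\qquad
\Big\|\int_S^{t/2}AP_{t-s}N(u_s)\,ds\Big\|_1\lesssim\frac1t\int_S^{t/2}\|u_s\|^2ds
\end{equation}
for $0\le S\le t/2$. Both $\|u_s\|$ and $\|P_su_0\|$ are nonincreasing, so (a) follows from \eqref{dual} with $\epsilon=0$.

For (b), apply the lower bound in \eqref{class} at the scale $\ell=s^{1/\beta}$. It gives $e^{-2s\psi_\mu(\lambda)}\lesssim e^{-|\ell\lambda|^\alpha/\Lambda}$. Therefore, for any fixed $t_0$,
\begin{equation}\label{lindecay}
\|P_su_0\|^2\lesssim s^{-\gamma_0/\beta},\qquad1\le s\le t_0T .
\end{equation}
With (a), this settles the case $\gamma_0<\beta$.

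If $\gamma_0>\beta$, choose $\epsilon\in(0,\epsilon_0]$ with $1+\epsilon<\gamma_0/\beta$. By \eqref{dual}, $\int_0^{Tt}s^\epsilon\|u_s\|^2ds\lesssim1$. For fixed $S\ge1$, \eqref{split} and \eqref{late} now give
\[
T\|u_{Tt}-P_{Tt}u_0\|_1\le K(T^{-\epsilon}+S^{-\epsilon})+\int_0^S\|TAP_{Tt-s}N(u_s)\|\,ds .
\]
The symbols $T\psi_\mu e^{-(Tt-s)\psi_\mu}$ are uniformly bounded and tend to zero pointwise. So the corresponding operators tend to zero strongly. By Lemma \ref{sol}(b), $N(u)$ converges in $L^2((0,S);\HH)$ as $\mu\to\mu_*$. The last integral therefore tends to zero. Letting $S\to\infty$ ends the proof.\qed

\bigskip
For Theorem \ref{second} we need cancellation in the spatial averages of $N(u)$. We start with a deterministic estimate. In the next two lemmas $t_0\ge1$ is fixed, $1\le\ell^\beta\le t_0T$, and $0<S\le\ell^\beta$.

\begin{Lemma}\label{lip}
The truncated equation is an ordinary differential equation with Lipschitz right side in $L^2(\omega_\ell\,dx)$. Any two of its solutions satisfy, uniformly in $\delta$, $\ell$ and $S$,
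\[
\int_0^S\!\!\int|u-\tilde u|^2\omega_\ell\,dx\,ds\lesssim S\int|u_0-\tilde u_0|^2\omega_\ell\,dx .
\]
\end{Lemma}

\begin{proof}
After rescaling we may take $\ell=1$ and $S\le1$, with $j$ integrable and subject to the first two bounds in \eqref{class}. In this proof $|\cdot|_2$ is the norm of $L^2(\R^n)$. Put $\rho=\sqrt\omega$ and
\begin{gather*}
\mathcal D(Z)=\frac12\iint(Z(x+z)-Z(x))^2j(z)\,dz\,dx,\\
\mathcal CZ(x)=AZ(x)-\rho A(Z/\rho)(x)=\int\Big(\frac{\rho(x)}{\rho(x+z)}-1\Big)Z(x+z)j(z)\,dz .
\end{gather*}
We claim that
\begin{equation}\label{comm}
|\mathcal CZ|_2\lesssim|Z|_2+\mathcal D(Z)^{1/2}.
\end{equation}
For $|z|<1$, the bracket equals $\langle z,e(x)\rangle+O(|z|^2)$ with $e$ bounded. Write $Z(x+z)$ as $Z(x)$ plus an increment. The first term contributes $O(|Z(x)|)$, because $j$ is even. The increment contributes $O(\mathcal D(Z)^{1/2})$ in $L^2$, by Cauchy--Schwarz.

For $|z|\ge1$ put $y=x+z$. If $1+|y|\le2(1+|x|)$, then $\rho(x)/\rho(y)\lesssim1$. Otherwise $\omega(x-y)\lesssim\omega(y)$. The kernel is thus $O(\omega(x-y)+\rho(x)\rho(y))$, which defines a bounded operator on $L^2$. This proves \eqref{comm}. It also shows that the truncated $A$ is bounded on $L^2(\omega\,dx)$.

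Write $\varphi(u)-\varphi(\tilde u)=a(u-\tilde u)$ with $c_-\le a\le c_+$, and put $Z_t=\rho\int_0^ta(u-\tilde u)\,ds$. The equation becomes
\[
a^{-1}\dot Z+AZ=\rho(u_0-\tilde u_0)+\mathcal CZ,\qquad Z_0=0 .
\]
Multiply by $\dot Z$ and integrate in $x$. For $y(t)=c_+^{-1}\int_0^t|\dot Z|_2^2\,ds+\mathcal D(Z_t)$ we get
\[
y'\le c_+\big(|\rho(u_0-\tilde u_0)|_2+|\mathcal CZ|_2\big)^2\lesssim|\rho(u_0-\tilde u_0)|_2^2+y,
\]
by \eqref{comm} and $|Z_t|_2^2\le\int_0^t|\dot Z|_2^2\,ds$. Gronwall's lemma gives $y(S)\lesssim S|\rho(u_0-\tilde u_0)|_2^2$. Finally, $|\dot Z|\ge c_-\rho|u-\tilde u|$.
\end{proof}

A stationary field with finite variance lies in $L^2(\omega_\ell\,dx)$ almost surely. For the truncated equation, the pathwise solution and the solution in $\HH$ coincide, since their Picard iterates do.

Fix $\kappa_0$ as in Theorem \ref{second}. Choose $q>n/(n-\kappa_0)$, with conjugate exponent $q'$, and put $\epsilon_1=(n/q'-\kappa_0)/2>0$.

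\begin{Lemma}\label{fluct}
Assume Conditions A, B$'$ and D. Let $M=0$ or $1\le M\le\ell$. Write $\zeta=\zeta_1+\zeta_2$, where $\zeta_2$ carries the frequencies $|\lambda|<M/\ell$ and $\zeta_1$ the others. Let $0\le S'<S$, let $k$ be a nonrandom function with $|k(s,x)|\le\omega_\ell(x)$, and put
\[
X=\int_{S'}^S\!\int k(s,x)N(u(s,x))\,dx\,ds .
\]
For each $\theta\in(0,1)$, uniformly in $\ell,M,S,S'$ and $k$,
\[
\|X-\E[X\mid\zeta_2]\|\lesssim S\,\|u_{S'}\|^\theta\,\ell^{-\kappa_0/2}(1+M)^{-\epsilon_1}.
\]
\end{Lemma}

\begin{proof}
It suffices to treat the truncated equation, with constants independent of $\delta$. Let $f_1$ be the spectral density of $\zeta_1$. A unit Cameron--Martin direction for $\zeta_1$ is a real function
$g(x)=\int e^{i\langle\lambda,x\rangle}\sqrt{f_1(\lambda)}\,e(\lambda)\,d\lambda$ with $\|e\|_{L^2}=1$. Note that $|g|\le1$.

Split $g=g_{\rm lo}+g_{\rm hi}$ at the frequency $1/\ell$. If $M\ge1$, then $g_{\rm lo}=0$. If $M=0$, then $\sup g_{\rm lo}^2\le\int_{|\lambda|\le1/\ell}f\lesssim\ell^{-\kappa_0}$. By the inequalities of Hausdorff--Young and H\"older,
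\[
\|g_{\rm hi}\|_{L^{2q'}}^2\lesssim\|f\one_{\{|\lambda|\ge(1\vee M)/\ell\}}\|_{L^q}\lesssim\big((1\vee M)/\ell\big)^{-2\epsilon_1}.
\]
Put $H=(\int|h'(\zeta)|^{2q}\omega_\ell\,dx)^{1/(2q)}$. Every moment of $H$ is bounded uniformly in $\ell$, and $\|h'(\zeta)^2\omega_\ell\|_{L^q}\le\ell^{-n/q'}H^2$. So, for all such $g$,
\begin{equation}\label{CM}
\int h'(\zeta)^2g^2\omega_\ell\,dx\lesssim H^2\Sigma^2,\qquad\Sigma:=\ell^{-\kappa_0/2}(1+M)^{-\epsilon_1}.
\end{equation}

Let $Y^2=\int_{S'}^S\int(1\wedge u^2)\,\omega_\ell\,dx\,ds$. We have
\[
|N(r)-N(\tilde r)|\lesssim(1\wedge|r|)|r-\tilde r|+|r-\tilde r|^2 .
\]
By Condition D, almost surely $(h(\zeta+rg)-h(\zeta))/r\to h'(\zeta)g$ in $L^2(\omega_\ell\,dx)$ as $r\to0$, for every bounded $g$. Lemma \ref{lip} and \eqref{CM} therefore give
\begin{equation}\label{grad}
\limsup_{r\to0}\frac{|X(\zeta+rg)-X(\zeta)|}{|r|}\lesssim\sqrt S\,YH\Sigma .
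\end{equation}

Expand $\zeta_1=\sum_iZ_ig_i$ along an orthonormal basis of directions, with $Z_i$ independent standard Gaussian variables. Given $\zeta_2$ and $(Z_i)_{i>d}$, the variable $X$ is a locally Lipschitz function of $Z_1,\dots,Z_d$. Its gradient is bounded almost everywhere by \eqref{grad}. Apply the Gaussian Poincar\'e inequality in $\R^d$, and let $d\to\infty$. By reverse martingale convergence and the zero-one law,
\[
\|X-\E[X\mid\zeta_2]\|^2\lesssim S\,\Sigma^2\,\E[Y^2H^2].
\]
Finally, $Y^2\lesssim S$ and $\E Y^2\lesssim S\|u_{S'}\|^2$. H\"older's inequality gives
\[
\E[Y^2H^2]\le\|Y^2\|_{1/\theta}\|H^2\|_{1/(1-\theta)}\lesssim S\|u_{S'}\|^{2\theta}.\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{second}.}
Put $Q_k(r)=\sup_\xi\int_{|\lambda-\xi|\le r}f^{*k}(\lambda)\,d\lambda$. This quantity is nonincreasing in $k$. The spectral density of $u_0$ is $\sum_{k\ge m}C_k^2f^{*k}$, so by Lemma \ref{conv}
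\begin{equation}\label{gamma0}
\text{the hypothesis of Theorem \ref{first}(b) holds for every }\gamma_0<\gamma .
\end{equation}
Since $\gamma>2\beta$ and $\gamma\ge\kappa_0$, we can choose $\gamma_0<\gamma$ larger than both $2\beta$ and $\beta+\kappa_0/2$. Put $p=\min(\gamma_0,\kappa_0+2\beta)/(2\beta)$. Then
\[
p>1,\qquad2\beta p>\beta+\kappa_0/2 .
\]
Fix $\theta\in(1/p,1)$ and $t_0\ge1\vee t$.

\medskip\noindent{\it Step 1: decay.} We show that
\begin{equation}\label{decay}
\|u_s\|\lesssim s^{-p},\qquad1\le s\le t_0T .
\end{equation}
Let $\Gamma$ be the supremum of $s^p\|u_s\|$ on this range; it is finite. Let $s\ge2$ and $\eta\in(0,1)$. By \eqref{duhamel},
\[
P_{\eta s}u_s=P_{(1+\eta)s}u_0-\int_0^sAP_{(1+\eta)s-r}N(u_r)\,dr .
\]
By Lemma \ref{kernel}, the kernel in the integral has integral zero and is bounded by $K_\eta s^{-1}\omega_\ell$, where $\ell=s^{1/\beta}$. Cut $[0,s]$ at the points $1,2,4,\dots$. Each piece has mean zero, and Lemma \ref{fluct} applies to it with $M=0$. The norm of the integral is thus at most
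\[
K_\eta s^{-1-\kappa_0/(2\beta)}\Big(1+\sum_{1\le2^i\le s}2^i\|u_{2^i}\|^\theta\Big)\le K_\eta s^{-p}(1+\Gamma^\theta).
\]
Combining this with \eqref{nash} and \eqref{lindecay}, we get
\[
\Gamma\le K\sqrt\eta\,2^p\,\Gamma+K_\eta(1+\Gamma^\theta).
\]
Choose $\eta$ so that $K\sqrt\eta\,2^p\le\frac12$. Since $\theta<1$, this proves \eqref{decay}.

The choice $\mu\equiv\mu_*$ is allowed in both scalings. Hence $\|u_s^*\|\lesssim s^{-p}$ for all $s\ge1$. By \eqref{dual}, $\int_0^S\|w_s\|^2ds\lesssim S$. It follows that $\int_S^{2S}|b(s)|\,ds\lesssim S^{1-p}$ for $S\ge1$, so \eqref{b} converges absolutely.

\medskip\noindent{\it Step 2: reduction to bounded times.} By \eqref{late} and \eqref{decay},
\[
\|\mathcal R_{Tt}\|_1\lesssim L^{-2\beta p}=o(L^{-\beta-\kappa_0/2}).
\]
Fix $S\ge1$, and apply Lemma \ref{fluct} with $\ell^\beta=Tt$ and $M=0$ to the dyadic pieces of $[S,Tt/2]$. With $X=T\int_0^SAP_{Tt-s}N(u_s)\,ds$, formula \eqref{split} yields
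\begin{equation}\label{reduce}
\limsup_{L\to\infty}L^{\kappa_0/2}\|T(u_{Tt}-P_{Tt}u_0)+X\|_1\le KS^{1-\theta p},
\end{equation}
with $K$ independent of $S$. The same lemma gives $\|X\|\le K_SL^{-\kappa_0/2}$. This proves \eqref{bigO}.

From now on $\kappa_0=\kappa<n$. Fix $M\ge1$, and split $\zeta=\zeta_1+\zeta_2$ at the frequency $M/L$. Lemma \ref{fluct} with $\ell=L$ gives
\begin{equation}\label{high}
\|X-\E[X\mid\zeta_2]\|\le K_SM^{-\epsilon_1}L^{-\kappa/2}.
\end{equation}
In the next two steps constants may depend on $S$ and $M$. Condition B$'$ implies
\begin{equation}\label{slow}
\|\zeta_2(0)\|\lesssim L^{-\kappa/2},\qquad\|\zeta_2(x)-\zeta_2(0)\|\lesssim L^{-\kappa/2}(1\wedge|x|/L).
\end{equation}

\noindent{\it Step 3: response to a constant shift.} For $r\in\R$ let $u^r$ be the solution with data $h(\zeta_1+r)$, and put $J_s(r)=\E N(u_s^r)$. The quotient $w^r=(u^r-u^0)/r$ solves
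\[
\partial_sw^r=-A(a^rw^r),\qquad a^r=\int_0^1\varphi'(yu^r+(1-y)u^0)\,dy,
\]
and we have
\[
J_s(r)-J_s(0)=r\,\E[(a_s^r-1)w_s^r].
\]
By \eqref{dual} and Condition D, $\int_0^S|J_s(r)-J_s(0)|\,ds\lesssim|r|e^{K|r|}$.

Let $L\to\infty$ and $r\to0$ in any manner. Then $h(\zeta_1+r)\to h(\zeta)$ and $w_0^r\to h'(\zeta)$ in $\HH$, and $\mu\to\mu_*$. By Lemma \ref{sol}(b), $u^r$ and $u^0$ tend to $u^*$. So $a^r\to\varphi'(u^*)$ in measure, and the same lemma gives $w^r\to w$. Thus $(J_s(r)-J_s(0))/r\to b(s)$ in $L^1(0,S)$. Now $\zeta_2(0)$ is Gaussian with standard deviation $O(L^{-\kappa/2})$. Dominated convergence gives
\begin{equation}\label{taylor}
\int_0^S\|J_s(\zeta_2(0))-J_s(0)-b(s)\zeta_2(0)\|_1\,ds=o(L^{-\kappa/2}).
\end{equation}

\noindent{\it Step 4: freezing the low frequencies.} Put $\bar N_s(x)=\E[N(u(s,x))\mid\zeta_2]$. For the truncated equation, let $\tilde u$ be the pathwise solution with data $h(\zeta_1(\cdot)+\zeta_2(0))$. As $\zeta_1$ and $\zeta_2$ are independent, $\E[N(\tilde u(s,x))\mid\zeta_2]=J_s(\zeta_2(0))$. Apply Lemma \ref{lip} with the fixed scale $\ell=S^{1/\beta}$. Jensen's inequality and Condition D give
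\[
\int_0^S\!\!\int\|\bar N_s(x)-J_s(\zeta_2(0))\|^2\omega(x)\,dx\,ds\lesssim\int\|\zeta_2(x)-\zeta_2(0)\|^2\omega(x)\,dx .
\]
This passes to the limit $\delta\to0$ by Lemma \ref{sol}(b), since $|J_s(r)|\lesssim e^{K|r|}$ uniformly in $\delta$. The right side is $o(L^{-\kappa})$ by \eqref{slow}. Combine this with \eqref{taylor}, and use \eqref{slow} to replace $\zeta_2(0)$ by $\zeta_2(x)$. We find that
\begin{equation}\label{frozen}
\int_0^S\|\bar N_s(x)-J_s(0)-b(s)\zeta_2(x)\|_1\,ds=o(L^{-\kappa/2})
\end{equation}
on average with respect to $\omega(x)\,dx$. By stationarity the left side does not depend on $x$, so \eqref{frozen} holds uniformly in $x$.

\medskip\noindent{\it Step 5: conclusion.} The kernel $TAG_{Tt-s}$ is bounded in $L^1(\R^n)$ and has integral zero. By \eqref{frozen},
\[
\Big\|\E[X\mid\zeta_2]-\int_0^Sb(s)\,TAP_{Tt-s}\zeta_2\,ds\Big\|_1=o(L^{-\kappa/2}).
\]
Substitute $\lambda\mapsto\lambda/L$ in the spectral representation, and use \eqref{class} for domination. We get $\|TAP_{Tt}\zeta\|\lesssim L^{-\kappa/2}$ and, uniformly in $s\le S$,
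\[
L^\kappa\|TAP_{Tt-s}\zeta_2-TAP_{Tt}\zeta\|^2\to B(0)\int_{|\lambda|\ge M}\psi_*^2e^{-2t\psi_*}|\lambda|^{\kappa-n}d\lambda .
\]
Insert these estimates and \eqref{high} into \eqref{reduce}. Let $L\to\infty$, then $M\to\infty$, then $S\to\infty$. This proves \eqref{expansion}.\qed

\bigskip
It remains to find the limits of the linear fields
\[
U_L(t,x)=a_LP_{Tt}u_0(Lx),\qquad V_L(t,x)=L^{\beta+\kappa/2}AP_{Tt}\zeta(Lx).
\]
We include a proof, since we need cases and a joint convergence that are not in \cite{LS}. We use the theorems of Nualart--Peccati and Peccati--Tudor \cite[Theorems 5.2.7 and 6.2.3]{NP}, in the following form. Consider vectors of multiple Wiener integrals of fixed orders, whose covariance matrices converge. If all contractions $\mathsf k\otimes_r\mathsf k$, $1\le r<k$, of each kernel $\mathsf k$ of order $k$ tend to zero in $L^2$, then the vectors converge to the centered Gaussian vector with the limiting covariance.

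\begin{Lemma}\label{linear}
Under Conditions A and B$'$, $U_L\Rightarrow U$. If $m\ge2$ and $\kappa<n$, then $(U_L,V_L)\Rightarrow(U,V)$.
\end{Lemma}

\begin{proof}
Consider a real linear combination $\sum_ly_lU_L(t_l,x_l)$, and put
\[
\Phi_L(\lambda)=\sum_ly_le^{i\langle\lambda,x_l\rangle-t_lT\psi_\mu(\lambda/L)}.
\]
Then $\Phi_L$ tends pointwise to the function $\Phi$ defined in the same way with $\psi_*$. By \eqref{class}, $|\Phi_L(\lambda)|\le Ke^{-|\lambda|^\alpha/K}$. Covering $\R^n$ by balls of radius $1/L$, we obtain
\begin{equation}\label{schur}
\sup_\xi\int|\Phi_L(L(\lambda+\xi))|f^{*k}(\lambda)\,d\lambda\lesssim Q_k(1/L),
\end{equation}
uniformly in $k$. The component in the $k$th chaos is $C_k/\sqrt{k!}$ times the multiple integral of
\[
\mathsf k=a_L\Phi_L(L(\lambda_1+\dots+\lambda_k))\prod_{l=1}^k\sqrt{f(\lambda_l)} .
\]
Its variance is $C_k^2a_L^2L^{-n}\int|\Phi_L(\lambda)|^2f^{*k}(\lambda/L)\,d\lambda$.

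Suppose $m\kappa<n$. The components with $k>m$ have total variance $O(L^{m\kappa}Q_{m+1}(1/L))$, which tends to zero by Lemma \ref{conv}. For $k=m$, rescale the white noise by $\lambda\mapsto\lambda/L$. The kernel becomes
\[
\Phi_L(\lambda_1+\dots+\lambda_m)\prod_l\sqrt{B(\lambda_l/L)}\,|\lambda_l|^{(\kappa-n)/2}.
\]
It converges in $L^2$ by dominated convergence, since the $m$-fold convolution of $|\lambda|^{\kappa-n}$ is a multiple of $|\lambda|^{m\kappa-n}$. Under the same rescaling the kernel of $V_L$ converges to that of $V$.

Suppose $m\kappa\ge n$. By Lemma \ref{conv} the variances converge, and their limits add up to $\sigma^2\int|\Phi|^2$. The tail of the series is uniformly small, because $\sup f^{*k}$ is nonincreasing in $k$. Regard $\mathsf k$ as an operator from $L^2(\R^{nr})$ to $L^2(\R^{n(k-r)})$. Schur's test and \eqref{schur} give
\[
\|\mathsf k\otimes_r\mathsf k\|_{L^2}^2\le\|\mathsf k\|_{\rm op}^2\|\mathsf k\|_{L^2}^2\lesssim a_L^2\,Q_r(1/L)\,Q_{k-r}(1/L).
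\]
If $k\kappa>n$, this tends to zero because $\min(r\kappa,n)+\min((k-r)\kappa,n)>n$. If $k\kappa=n$ and $k\ge2$, we are in the critical case and the bound is $O(1/\log L)$. The quoted theorem now gives the Gaussian limit. It applies jointly with $V_L$, which lies in the first chaos and is orthogonal to $U_L$ when $m\ge2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
By Lemma \ref{linear} and stationarity, it is enough to show that $a_L\|u_{Tt}-P_{Tt}u_0\|_1\to0$. In case (i) the difference is zero. In case (ii) use \eqref{gamma0} and Theorem \ref{first}(b). Take $\gamma_0\in(\gamma/2,\gamma)$ if $\gamma\le\beta$, and $\gamma_0\in(\beta,\gamma)$ if $\beta<\gamma\le2\beta$. In case (iii) we may assume $\gamma>2\beta$ and use \eqref{bigO}. Take $\kappa_0=\kappa$ if $\kappa<n$, and $\kappa_0\in(n-2\beta,n)$ otherwise.\qed

\bigskip\noindent{\bf Proof of Theorem \ref{new}.}
Here $\gamma\ge\kappa+2\beta$, so $m\ge2$, $\kappa<n$ and $\gamma>2\beta$. By \eqref{expansion},
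\[
L^{\beta+\kappa/2}u(Tt,Lx)=\frac{L^{\beta+\kappa/2}}{a_L}\,U_L(t,x)-bV_L(t,x)+o(1)\quad\text{in }L^1(\Omega).
\]
The ratio equals $1$ if $\gamma=\kappa+2\beta$, and tends to $0$ otherwise. Lemma \ref{linear} gives the limits.

Now let $\varphi(r)=r/(1-\tau r)$ on the range of $h$. There $N(r)=\tau r\varphi(r)$. Write $u=u^*$, $A=A_{\mu_*}$, and $\langle\cdot,\cdot\rangle$ for the inner product of $\HH$. By Lemma \ref{sol}(c),
\[
b(s)=\tau\big(\langle w_s,\varphi(u_s)\rangle+\langle\varphi'(u_s)w_s,u_s\rangle\big).
\]
By Step 1 above, $Y_s=\int_s^\infty\varphi(u_r)\,dr$ converges in $\HH$, and $u_r\to0$. Since $A$ is closed, $AY_s=u_s$. Therefore
\[
\frac d{ds}\langle\Pi w_s,Y_s\rangle=-\langle\varphi'(u_s)w_s,\Pi u_s\rangle-\langle\Pi w_s,\varphi(u_s)\rangle .
\]
Integrate and let $\Pi$ increase to the identity. For almost every $S$ we get
\[
\int_0^Sb(s)\,ds=\tau\langle w_0,Y_0\rangle-\tau\langle w_S,Y_S\rangle .
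\]
We have $Y_S\to0$. By \eqref{dual}, $\|w_S\|$ is bounded along some sequence of such $S$ tending to infinity. Hence $b=\tau\langle h'(\zeta),Y_0\rangle$, where $AY_0=h(\zeta)$.

The operator $A$ preserves each chaos, and it is injective on those of order $k\ge1$. The field $H_k(\zeta)/\sqrt{k!}$ has spectral density $f^{*k}$. Also $h'=\sum_{k\ge1}\sqrt{k+1}\,C_{k+1}H_k/\sqrt{k!}$, because $C_1=0$. This proves \eqref{explicit}.

The integrals in \eqref{explicit} are positive. They are bounded in $k\ge m$, because $\psi_{\mu_*}(\lambda)\gtrsim1\wedge|\lambda|^\beta$ and $Q_k(r)\le Q_m(r)\lesssim r^{\gamma_0}$ for some $\gamma_0>\beta$. So the sum is a continuous function of $h$ for the Gaussian Sobolev norm $(\sum(k+1)C_k^2)^{1/2}$. It is positive at $h=H_m+H_{m+1}$. The space $C_c^\infty(\R)$ is dense for this norm. Its intersection with the closed subspace $\{C_0=\dots=C_{m-1}=0\}$ is dense in that subspace, since the codimension is finite. Any element of the intersection close enough to $H_m+H_{m+1}$ has rank $m$ and gives a positive sum.\qed

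\bigskip\noindent{\bf Appendix: Proofs of Lemmas \ref{kernel}, \ref{sol} and \ref{conv}.}

\medskip\noindent{\it Proof of Lemma \ref{kernel}.}
By subordination, $\psi_\mu$ has the L\'evy density
\[
j_\mu(z)=\frac{\alpha/2}{\Gamma(1-\alpha/2)}\int_0^\infty\frac{e^{-|z|^2/(4s)-\mu^{2/\alpha}s}}{(4\pi s)^{n/2}}\frac{ds}{s^{1+\alpha/2}}\le K(n,\alpha)\frac{e^{-\mu^{1/\alpha}|z|/2}}{|z|^{n+\alpha}} .
\]
Also $\psi_\mu\ge|\lambda|^\alpha-\mu$. So \eqref{class} holds uniformly for bounded masses, which covers (S). In (L) the rescaled density is $\ell^{n+2}j_\mm(\ell z)$. Its second moment is finite and independent of $\ell$, and it is $O(|z|^{-n-\alpha})$ uniformly for $\ell,|z|\ge1$. The lower bound on the symbol follows from $\psi_\mm(\lambda)\gtrsim|\lambda|^2\wedge|\lambda|^\alpha$.

Now let $\psi$ satisfy \eqref{class}. Write $A=A^{(1)}+A^{(2)}$, according as the jumps have length less than $1$ or not. The symbol $\psi^{(1)}$ is smooth. It and each of its derivatives are $O(1+|\lambda|^2)$, and $\psi^{(1)}\ge\Lambda^{-1}|\lambda|^\alpha-3\Lambda$. Hence $G_s^{(1)}$ and $A^{(1)}G_s^{(1)}$ are bounded in the Schwartz space, for $s$ in a compact subset of $(0,\infty)$. Since $\omega*\omega\lesssim\omega$, the operator $A^{(2)}$ is bounded for the norm $\sup|v|/\omega$. Thus
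\[
|AG_s|=|e^{-sA^{(2)}}(A^{(1)}+A^{(2)})G_s^{(1)}|\lesssim\omega,
\]
and (a) follows by rescaling.

For (b), note that $s\int|A_\mu G_s|\,dx$ depends only on $\mu s$. If $\mu s\le1$, take $s=1$ and use the bound for bounded masses. If $\mu s>1$, take $\mu=1$ and use (L) with $\ell=\sqrt s$. The integral of $AG_s$ vanishes because $\psi_\mu(0)=0$.\qed

\medskip\noindent{\it Proof of Lemma \ref{sol}.}
As $A$ annihilates constants, we may assume $\varphi(0)=0$. Define $\mathcal Tg(t)=\int_0^tAP_{\bar c(t-s)}g(s)\,ds$ by the spectral theorem. At the spectral value $\xi\ge0$ it is the convolution with $\xi e^{-\bar c\xi t}\one_{\{t>0\}}$. So its norm on $L^2((0,S);\HH)$ is at most $1/\bar c$. Applying spectral projections, we see that the equation is equivalent to
\[
v=P_{\bar c\,\cdot}\,v_0-\mathcal T(F(v)-\bar cv).
\]
The map $v\mapsto F(v)-\bar cv$ has Lipschitz constant at most $(c_+-c_-)/2<\bar c$. The contraction principle gives existence, uniqueness, and \eqref{dual} for $\epsilon=0$.

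The operator $t^{\epsilon/2}\mathcal Tt^{-\epsilon/2}-\mathcal T$ has a kernel of norm at most $((t/s)^{\epsilon/2}-1)/(\bar c(t-s))$. Substitute $s=yt$ and use Minkowski's inequality. The norm of this operator is then at most
\[
\frac1{\bar c}\int_0^1\frac{y^{-\epsilon/2}-1}{(1-y)\sqrt y}\,dy,
\]
which tends to zero with $\epsilon$. So the contraction persists with the weight $t^\epsilon$ for small $\epsilon$, and (a) follows.

Under the convergences in (b), the contractions converge pointwise, by dominated convergence. They have a common ratio less than one. Hence their fixed points converge.

For (c), consider first the truncated equation. Its Dirichlet form is
\[
\mathcal E(v,\tilde v)=\langle Av,\tilde v\rangle=\frac12\int_{|z|>\delta}\E\big[(v(z)-v(0))(\tilde v(z)-\tilde v(0))\big]j(z)\,dz .
\]
Write $\mathcal E(v)=\mathcal E(v,v)$. Then $c_-^2\mathcal E(u)\le\mathcal E(\varphi(u))\le c_+\mathcal E(u,\varphi(u))$, and
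\[
\frac d{dt}\|u\|^2=-2\mathcal E(u,\varphi(u)),\qquad\frac d{dt}\mathcal E(\varphi(u))=-2\E[\varphi'(u)\dot u^2]\le-2c_-\|\dot u\|^2 .
\]
It follows that $\|u_t\|$ is nonincreasing, and that
\[
\mathcal E(\varphi(u_s))\le\frac{c_+}s\|u_{s/2}\|^2,\qquad\|u_t-u_s\|^2\le\frac{t-s}{2c_-}\mathcal E(\varphi(u_s)).
\]
This gives \eqref{holder}. From $1\le e^{-2y}+2y$ we get $\|u_t\|^2\le\|P_{\eta t}u_t\|^2+2\eta t\,\mathcal E(u_t)$, which gives \eqref{nash}. For $r\in\R$,
\[
\frac d{dt}\|(u-r)_+\|^2=-2\mathcal E((u-r)_+,\varphi(u))\le0,
\]
and likewise for $(r-u)_+$. So closed intervals are preserved. By (b) and the uniform bound \eqref{holder}, the truncated solutions converge locally uniformly in $t>0$ as $\delta\to0$. All the assertions pass to the limit.\qed

\medskip\noindent{\it Proof of Lemma \ref{conv}.}
Part (a) follows from $f\lesssim|\lambda|^{\kappa-n}$ and the Riesz composition formula. In (c), if $\kappa\ge n$, then $f$ is itself bounded, continuous and integrable. If $\kappa<n<k\kappa$, then $f\in L^{k/(k-1)}$, and Young's inequality shows that $f^{*k}$ is bounded and continuous.

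For (b), let $g_s$ be the Bessel kernel, that is, the probability density with characteristic function $(1+|x|^2)^{-s/2}$. It is bounded outside any neighborhood of the origin. At the origin it is asymptotic to a positive multiple of $|\lambda|^{s-n}$ if $s<n$, and of $\log(1/|\lambda|)$ if $s=n$; see \cite{AS}. Put $d=\lim_{\lambda\to0}f(\lambda)/g_\kappa(\lambda)$. For each $\epsilon>0$ we have $|f-dg_\kappa|\le\epsilon g_\kappa+e_\epsilon$ with $e_\epsilon\in L^1\cap L^\infty$. Since $g_\kappa^{*k}=g_n$, expanding the convolution gives
\[
|f^{*k}-d^kg_n|\le\big((d+\epsilon)^k-d^k\big)g_n+K_\epsilon .
\]
Both assertions of (b) follow.\qed

\begin{small}
\begin{thebibliography}{99}
\bibitem{AL} V.V. Anh and N.N. Leonenko, Renormalization and homogenization of fractional diffusion equations with random data, {\it Probab. Theory Related Fields} 124 (2002), 381--408.
\bibitem{AS} N. Aronszajn and K.T. Smith, Theory of Bessel potentials I, {\it Ann. Inst. Fourier} 11 (1961), 385--475.
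\bibitem{BK} G. Bluman and S. Kumei, On the remarkable nonlinear diffusion equation $(\partial/\partial x)[a(u+b)^{-2}(\partial u/\partial x)]-(\partial u/\partial t)=0$, {\it J. Math. Phys.} 21 (1980), 1019--1023.
\bibitem{BM} P. Breuer and P. Major, Central limit theorems for non-linear functionals of Gaussian fields, {\it J. Multivariate Anal.} 13 (1983), 425--441.
\bibitem{CDF} J.A. Ca\~nizo, L. Desvillettes and K. Fellner, Improved duality estimates and applications to reaction-diffusion equations, {\it Comm. Partial Differential Equations} 39 (2014), 1185--1204.
\bibitem{CD} B. Castillo and A. Dunlap, McKean--Vlasov limits of scaling-critical reaction-diffusion equations with random initial data, arXiv:2509.06260.
\bibitem{DEJ} F. del Teso, J. Endal and E.R. Jakobsen, On distributional solutions of local and nonlocal problems of porous medium type, arXiv:1706.05306.
\bibitem{PQR} A. de Pablo, F. Quir\'os and A. Rodr\'iguez, Nonlocal filtration equations with rough kernels, arXiv:1509.09143.
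\bibitem{DM} R.L. Dobrushin and P. Major, Non-central limit theorems for non-linear functionals of Gaussian fields, {\it Z. Wahrsch. Verw. Gebiete} 50 (1979), 27--52.
\bibitem{GRZ} S. Gabriel, T. Rosati and N. Zygouras, The Allen--Cahn equation with weakly critical random initial datum, arXiv:2311.04628.
\bibitem{G} L. Gass, Spectral criteria for the asymptotics of local functionals of Gaussian fields and their application to nodal volumes and critical points, arXiv:2501.07356.
\bibitem{HLR} M. Hairer, K. L\^e and T. Rosati, The Allen--Cahn equation with generic initial datum, arXiv:2201.08426.
\bibitem{K} M. Krupski, Convection-diffusion equations with random initial conditions, arXiv:1710.00121.
\bibitem{LS} G.-R. Liu and N.-R. Shieh, Multi-scaling limits for relativistic diffusion equations with random initial data, arXiv:1404.0920.
\bibitem{MN} L. Maini and I. Nourdin, Spectral central limit theorem for additive functionals of isotropic and stationary Gaussian fields, {\it Ann. Probab.} 52 (2024), 737--763.
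\bibitem{NP} I. Nourdin and G. Peccati, {\it Normal Approximations with Malliavin Calculus}, Cambridge University Press, 2012.
\bibitem{OW} F. Otto and H. Weber, H\"older regularity for a non-linear parabolic equation driven by space-time white noise, preprint, 2015.
\bibitem{PY} C. Piernot and K. Ying, Central limit theorem for the Allen--Cahn equation with supercritical random initial conditions, arXiv:2604.08623.
\bibitem{PS} M. Pierre and D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, {\it SIAM J. Math. Anal.} 28 (1997), 259--269.
\bibitem{PrS} J. Pr\"uss and G. Simonett, Maximal regularity for evolution equations in weighted $L_p$-spaces, {\it Arch. Math.} 82 (2004), 415--431.
\bibitem{T} M.S. Taqqu, Convergence of integrated processes of arbitrary Hermite rank, {\it Z. Wahrsch. Verw. Gebiete} 50 (1979), 53--83.
\bibitem{W} W.A. Woyczy\'nski, {\it Burgers--KPZ Turbulence}, Lecture Notes in Mathematics 1700, Springer, 1998.
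\end{thebibliography}
\end{small}

\end{document}
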